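# A short proof of the recognition and invariance theorems for Cartesian fibrations of complete Segal spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasekh constructed model structures for Cartesian fibrations, and for their variants, over an arbitrary simplicial space. He characterized the fibrant objects and the weak equivalences, and proved invariance under complete Segal space equivalences of the base. We give a short proof of these results from general model category theory and classical facts about simplicial sets. It uses no prior theory of left fibrations, no straightening or Grothendieck construction, and no minimal fibrations.

## 1. The theorem

### Notation

A *space* is a simplicial set. Nerves of categories are regarded as levelwise discrete simplicial spaces. Let $F(n)$ be the nerve of $[n]$, let $G(n)\subset F(n)$ be its spine, and let $E(1)$ be the nerve of the free isomorphism. The *CSS equivalences* [Re] are the weak equivalences of the localization of the Reedy model structure at
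$$G(n)\to F(n)\quad(n\ge 2),\qquad F(0)\to E(1).\tag{1}$$

Fix a small category $\mathbb A$. Let $\mathcal V$ be the category of simplicial presheaves on $\mathbb A$, with representables $h_a$, and let $\mathcal E$ be the category of simplicial objects in $\mathcal V$. Rasekh's case is $\mathbb A=\Delta$, where $\mathcal E$ consists of bisimplicial spaces. We also use $\mathbb A=*$, where $\mathcal E$ consists of simplicial spaces.

An object $Y\in\mathcal E$ has terms $Y_n\in\mathcal V$, and its values $Y(a)$ are simplicial spaces. Define $|Y|\in\mathcal V$ by $|Y|(a)=\operatorname{diag}Y(a)$. We regard simplicial spaces as objects of $\mathcal E$ constant in $a$, and objects of $\mathcal V$ as objects of $\mathcal E$ constant in $n$.

These categories and their overcategories have *injective* model structures. The cofibrations are the monomorphisms, and the weak equivalences are the levelwise ones, which we call *level equivalences*. Injective fibrations are levelwise Kan fibrations. For $\mathbb A=\Delta$ or $*$, these are the Reedy structures.

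Fix a set $S$ of monomorphisms in $\mathcal V$, and let $\mathcal V_S$ be the left Bousfield localization at $S$. Its weak equivalences are the *$S$-equivalences*. An object is *$S$-local* if its injective fibrant replacement is fibrant in $\mathcal V_S$.

Let $X$ be a simplicial space. A *simplex* of $X$ is a map $\sigma\colon F(n)\to X$, that is, a vertex of $X_n$. It is a *point* if $n=0$. For $L\in\mathcal E_{/X}$, let $L[\sigma]\in\mathcal V$ be the fibre of $L_n\to X_n$ over $\sigma$.

An injective fibration $L\to X$ is a *left fibration* if $L[\sigma]\to L[\sigma(0)]$ is a level equivalence for every simplex $\sigma$. Equivalently, each $L_n$ is the homotopy pullback of $L_0$ along the initial vertex map $X_n\to X_0$. For $\mathbb A=\Delta$ these are Rasekh's Reedy left fibrations. *Right fibrations* are defined using the last vertex.

### Statement

For $\mathbb A=*$ and $S=\varnothing$, part (a) below gives the covariant model structure on simplicial spaces over $X$. Its mirror image is the contravariant structure. A *slice* at a point $x$ is a right fibration of simplicial spaces $R_x\to X$, together with a contravariant equivalence $F(0)\to R_x$ lifting $x$. Slices exist by fibrant replacement.

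**Theorem.** *Let $X$ be any simplicial space and $S$ any set of monomorphisms in $\mathcal V$.*

**(a) Model structure.** *There is a unique left proper combinatorial simplicial model structure $\mathrm{Cov}_S(X)$ on $\mathcal E_{/X}$ whose cofibrations are the monomorphisms and whose fibrant objects are the left fibrations $L$ with $L[x]$ $S$-local for every point $x$. Its weak equivalences are detected by $\mathrm{Map}_X(-,L)$ for these $L$. Between fibrant objects, the weak equivalences and fibrations are the injective ones. An injective fibration is fibrant if and only if its pullback along every $F(n)\to X$ is fibrant, or equivalently along every $F(n)\times\Delta[l]\to X$.*

**(b) Recognition.** *Choose a slice $R_x$ at every point $x$. A map $Y\to Z$ over $X$ is a weak equivalence if and only if every*
$$|Y\times_XR_x|\longrightarrow|Z\times_XR_x|$$
*is an $S$-equivalence. If $Y$ and $Z$ are left fibrations, this holds if and only if every $Y[x]\to Z[x]$ is an $S$-equivalence.*

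**(c) Invariance.** *Every map $f\colon X\to X'$ gives a Quillen adjunction*
$$f_!:\mathrm{Cov}_S(X)\rightleftarrows\mathrm{Cov}_S(X'):f^*.$$
*It is a Quillen equivalence if $f$ is a CSS equivalence.*

**(d) Other descriptions of the fibrant objects.** *Let $\mathbb A=\Delta$. If the targets of the maps in $S$ have weakly contractible diagonals (Rasekh's condition (D)), then $\mathrm{Cov}_S(X)$ is his $S$-localized Reedy covariant model structure. If the sources do too (his condition (C)), then a left fibration $L$ is fibrant if and only if $L_0$ is $S$-local, if and only if every $L_n$ is $S$-local.*

Condition (C) holds for the spine inclusions, for all the maps (1), and for the maps $F(0)\to F(n)$. These three choices of $S$ give Segal coCartesian fibrations, coCartesian fibrations and left fibrations in the sense of [R1, §5]. Reversing the order of simplices gives the Cartesian versions.

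### Previous work

The theorem comprises the main results of [R1]: Theorem 4.5, Corollary 4.16, and Theorems 4.20 and 4.21. The last two are printed without a hypothesis on $S$, although the proof of Theorem 4.20 uses (C). With the definition in [R1], both need some hypothesis, as we show in §5.

The proof in [R1] imports eleven results on left fibrations from [R2], including the unlocalized recognition and invariance theorems. In [R2] these are developed from a Grothendieck construction over nerves of categories. The paper [R1] then adds several auxiliary model structures, a localized Grothendieck construction and an explicit fibrewise localization. Other indexing categories are considered in [R3].

Boavida de Brito [B] treated bases that are Segal spaces. For simplicial sets, Lurie deduced invariance from straightening [L, Remark 2.1.4.11, Proposition 3.3.1.1], a stronger theorem that has since been reproved [HHR, N]. More direct proofs for left fibrations are due to Heuts and Moerdijk [HM, Proposition F], who use rectification over ordinary categories, and to Cisinski [C, Theorem 5.2.14], who uses minimal fibrations. See [ACK, §6] for cubical sets.

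### What is new

The main contribution is the proof, which makes three simplifications.

1. We check on generators that the functors in (b) are left Quillen for the *localized* structures. An abstract fibrant replacement then proves recognition. No fibrewise localization has to be constructed.
2. That check needs only one pushout over a simplex, in place of the Grothendieck construction.
3. Recognition proves invariance for the maps (1) by inspection of their slices. Mather's cube theorem then gives the general case, for all $S$ at once.

With our fibrewise definition, (b) and (c) also hold with no condition on $S$.

Several ingredients are borrowed, and all of these are proved below. Lemma 2 is a form of Lurie's mapping simplex decomposition [L, §3.2.2]. The unlocalized forms of Lemmas 3 and 4 are in [R2], with antecedents in work of Joyal and Lurie (see [L, §4.1.2]). Lemma 6 is standard. Induction over the base by gluing fibrations is the strategy of [HM, C, ACK].

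## 2. Tools and the model structure

We use the following classical facts. "Homotopy cartesian" is always meant levelwise.

**(F1) Localization** ([Hi, §§3.2–3.3], [L, A.3.7.3]). Let $\mathcal M$ be a combinatorial simplicial model category with all objects cofibrant, and let $T$ be a set of cofibrations. The localization $\mathcal M_T$ exists, has the same cofibrations, and is left proper, combinatorial and simplicial. Its fibrant objects are the fibrant $W\in\mathcal M$ for which $\mathrm{Map}(-,W)$ sends $T$ to weak equivalences. These functors $\mathrm{Map}(-,W)$ detect its weak equivalences. Between its fibrant objects, weak equivalences and fibrations are those of $\mathcal M$. A left Quillen functor on $\mathcal M$ that sends $T$ to weak equivalences is left Quillen on $\mathcal M_T$, and so preserves all weak equivalences of $\mathcal M_T$.

**(F2) Simplicial sets** [GJ]. The diagonal sends level equivalences to weak equivalences. Spaces are right proper. A square is homotopy cartesian if and only if it induces weak equivalences on all vertical homotopy fibres. Filtered colimits preserve homotopy cartesian squares, since they preserve weak equivalences and commute with $\mathrm{Ex}^\infty$, path spaces and pullbacks.

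**(F3) Mather's first cube theorem** [M]. Suppose the top and bottom faces of a commutative cube of spaces are homotopy pushouts. If the two vertical faces containing the initial vertex are homotopy cartesian, so are the other two.

**(F4) Quillen equivalences** [Ho, 1.3.15–1.3.16]. They satisfy two-out-of-three. A Quillen adjunction is a Quillen equivalence if and only if its derived unit is a weak equivalence and its right adjoint reflects weak equivalences between fibrant objects.

**Proof of (a).** Localize the injective structure on $\mathcal E_{/X}$ at the maps
$$h_a\times F(0)\to h_a\times F(n)\qquad\text{over a simplex }\sigma\colon F(n)\to X,\tag{2}$$
$$A\to B\ \text{ in }S\qquad\text{over a point }x\colon F(0)\to X,\tag{3}$$
where (2) is induced by the initial vertex.

Let $L\to X$ be an injective fibration. Then so are $L_n\to X_n$ and $L(a)\to X$, because the left adjoints $-\times F(n)$ and $h_a\times-$ of the evaluation functors preserve trivial cofibrations. In particular, $L[\sigma]$ is injectively fibrant. For $A\in\mathcal V$, with $A\times F(n)$ placed over $\sigma$, we have
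$$\mathrm{Map}_X(A\times F(n),L)=\mathrm{Map}(A,L[\sigma]).$$
So locality for (2) says that $L$ is a left fibration, and locality for (3) says that every $L[x]$ is $S$-local. These conditions are stable under pullback and involve one simplex at a time, which proves the last assertion of (a).

The other properties follow from (F1). Uniqueness holds because, in a simplicial model category with all objects cofibrant, the fibrant objects determine the weak equivalences. ∎

**Lemma 1.** *A map $L\to M$ of left fibrations over $X$ is a level equivalence if and only if $L[x]\to M[x]$ is one for every point $x$.*

*Proof.* By (F2), it is a level equivalence exactly when all the maps $L[\sigma]\to M[\sigma]$ are. By the definition of a left fibration, we may replace $\sigma$ by $\sigma(0)$. ∎

## 3. Recognition

**Lemma 2.** *Let $R\to F(n)$ be a right fibration of simplicial spaces, and let $R^i$ be its restriction to the face $F(i)$ spanned by $0,\dots,i$. Then $|R^0|\to|R|$ is a weak equivalence.*

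*Proof.* By induction it suffices to treat $|R^{n-1}|\to|R|$ for $n\geq1$. Put $K=R[\mathrm{id}_{[n]}]$. The inclusion $K\subset R_n$ gives a map $K\times F(n)\to R$, and hence a map
$$P:=R^{n-1}\cup_{K\times F(n-1)}\bigl(K\times F(n)\bigr)\longrightarrow R.$$
In degree $m$, both sides are disjoint unions of their fibres over the maps $\alpha\colon[m]\to[n]$.

If $\alpha(m)<n$, the map on fibres is the identity of $R[\alpha]$. If $\alpha(m)=n$, it is $\alpha^*\colon K\to R[\alpha]$. This is a weak equivalence, since both spaces map compatibly by weak equivalences to the fibre over the last vertex. Thus $|P|\to|R|$ is a weak equivalence by (F2).

Finally, $|R^{n-1}|\to|P|$ is a pushout of the trivial cofibration $K\times\Delta[n-1]\to K\times\Delta[n]$. ∎

**Lemma 3.** *For a right fibration of simplicial spaces $R\to X$, the functor*
$$\Phi_R\colon\mathrm{Cov}_S(X)\to\mathcal V_S,\qquad Y\mapsto|Y\times_XR|,$$
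*is left Quillen. In particular, it preserves all weak equivalences.*

*Proof.* It preserves colimits, so it has a right adjoint. It preserves monomorphisms, and by (F2) it preserves level equivalences. By (F1), it remains to check the maps (2) and (3).

A map (2) goes to the product of $h_a$ with the weak equivalence of Lemma 2 for $\sigma^*R$. A map (3) goes to $A\times K\to B\times K$, where $K=|x^*R|$ is a space. This is an $S$-equivalence because $\mathcal V_S$ is simplicial. ∎

For a slice $R_x$, write $\Phi_x=\Phi_{R_x}$.

**Lemma 4.** *For a left fibration $L\in\mathcal E_{/X}$, the natural maps*
$$L[x]\to|x^*L|\to\Phi_x(L)$$
*are level equivalences.*

*Proof.* Since $x^*L$ is a left fibration over $F(0)$, the degeneracies $L[x]\to(x^*L)_n$ are level equivalences. So the first map is one by (F2).

For each $a$, the map $L(a)\to X$ is a left fibration of simplicial spaces. The mirror image of Lemma 3, with $\mathbb A=*$ and $S=\varnothing$, shows that $|L(a)\times_X-|$ sends contravariant equivalences to weak equivalences. Apply this to $F(0)\to R_x$. ∎

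**Proof of (b).** Let $\hat g\colon\hat Y\to\hat Z$ be a fibrant replacement of $g\colon Y\to Z$ in $\mathrm{Cov}_S(X)$. Lemmas 3 and 4 give natural $S$-equivalences
$$\Phi_x(Y)\longrightarrow\Phi_x(\hat Y)\longleftarrow\hat Y[x],$$
and likewise for $Z$. The objects $\hat Y[x]$ and $\hat Z[x]$ are fibrant in $\mathcal V_S$. Hence $\Phi_x(g)$ is an $S$-equivalence if and only if $\hat g[x]$ is a level equivalence.

By Lemma 1, this holds for all $x$ exactly when $\hat g$ is a level equivalence, that is, when $g$ is a weak equivalence. The assertion about left fibrations now follows from Lemma 4. ∎

For $X=R_x=F(0)$, part (b) says that $g$ is a weak equivalence exactly when $|g|$ is an $S$-equivalence. Thus $\mathrm{Cov}_S(F(0))$ is the "diagonal $S$-localized Reedy model structure" used in the statements of [R1].

## 4. Invariance

Let $f\colon X\to X'$ be a map of simplicial spaces. The functor $f_!$ preserves monomorphisms, level equivalences, and the maps (2) and (3). So it is left Quillen by (F1).

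Call $f$ *good* if $f_!$ is a Quillen equivalence. By (F4), good maps satisfy two-out-of-three, and $f$ is good exactly when the following conditions hold.

- **(U)** If $f_!Y\to L$ is a fibrant replacement, then $Y\to f^*L$ is a weak equivalence.
- **(K)** A map $g$ of fibrant objects over $X'$ is a level equivalence whenever $f^*g$ is.

### 4.1. The maps (1) are good

**Lemma 5.** *Suppose that for every point $x$ of $X$ there is a slice at $f(x)$ whose pullback, with the induced base point, is a slice at $x$. Then (U) holds.*

*Proof.* With these slices, $\Phi_x(Y)=\Phi_{f(x)}(f_!Y)$. So the composite
$$\Phi_x(Y)\to\Phi_x(f^*L)\to\Phi_{f(x)}(L)$$
is an $S$-equivalence by Lemma 3. The second map is a map under $(f^*L)[x]=L[f(x)]$, so it is a level equivalence by Lemma 4. Hence the first map is an $S$-equivalence for every $x$. Apply (b). ∎

**Lemma 6.** *If a small category $C$ has a terminal object $t$, then $t\colon F(0)\to NC$ is a contravariant equivalence over any base.*

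*Proof.* First let $K\subset F(n)$ be a union of $r\ge1$ faces, of any dimensions, each containing the last vertex $v$. We claim that $\{v\}\to K$ is a contravariant equivalence. For $r=1$ it is a localizing map. Otherwise write $K=K'\cup\tau$, where $\tau$ is one of the faces and $K'$ is the union of the others. Induction applies to $K'$ and to $K'\cap\tau$. So $K'\cap\tau\to\tau$ is a trivial cofibration, and so is its pushout $K'\to K$. This proves the claim. In particular, the last horn $\Lambda^n_n\to F(n)$ is a trivial cofibration for $n\geq1$.

Deleting the last vertex is a bijection from the nondegenerate $n$-simplices of $NC$ ending at $t$ to the nondegenerate $(n-1)$-simplices not ending at $t$. All other codimension-one faces of such an $n$-simplex end at $t$. Therefore $NC$ is obtained from $\{t\}$ by attaching these simplices along their last horns, in order of dimension. ∎

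*The map $G(n)\to F(n)$.* Every map of levelwise discrete simplicial spaces is a Reedy fibration. Hence the initial face $F(i)\subset F(n)$ is a right fibration, and its last vertex makes it a slice at $i$.

Its pullback to $G(n)$ is $G(i)$. This is again a slice, because $\{i\}\to G(i)$ is a composite of pushouts of the last vertex inclusion $F(0)\to F(1)$. Lemma 5 gives (U). The two bases have the same points, so Lemma 1 gives (K).

*The map $F(0)\to E(1)$.* Both objects of the free isomorphism are terminal. By Lemma 6, the identity of $E(1)$ is a slice at both points. It pulls back to the identity of $F(0)$, so Lemma 5 gives (U).

By Lemma 4, both fibres of a left fibration $L\to E(1)$ map naturally to $|L|$ by level equivalences. So a map of left fibrations that is a level equivalence on one fibre is one on both. Lemma 1 gives (K).

### 4.2. Gluing

Call $Y\in\mathcal E_{/X}$ *almost fibrant* if its injective fibrant replacement is fibrant in $\mathrm{Cov}_S(X)$. A weak equivalence between such objects is a level equivalence.

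By (a), being almost fibrant is a condition on the homotopy fibres over $\sigma$ and $\sigma(0)$, for each simplex $\sigma$. By right properness, the condition depends only on the component of $\sigma$ in $X_n$. This gives the following principle.

> $(*)$ Suppose the maps $X^j\to X'$ are jointly surjective on $\pi_0$ in each degree. If the homotopy pullback of $Y'\to X'$ to every $X^j$ is almost fibrant, then $Y'$ is almost fibrant.

An *extension* of an almost fibrant $Y$ along $f$ is a trivial cofibration $f_!Y\to Y'$ in $\mathrm{Cov}_S(X')$ such that $Y'$ is almost fibrant and the square
$$\begin{array}{ccc}Y&\to&Y'\\ \downarrow&&\downarrow\\ X&\to&X'\end{array}$$
is homotopy cartesian. Extensions compose.

If (U) holds, every almost fibrant $Y$ has an extension. Indeed, take a trivial cofibration $f_!Y\to Y'$ with $Y'$ fibrant. Then $Y\to f^*Y'$ is a weak equivalence of almost fibrant objects, hence a level equivalence.

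Conversely, (U) holds if every fibrant $Y$ has an extension $Y'$. An injective fibrant replacement $L$ of $Y'$ is then a fibrant replacement of $f_!Y$, and $Y\to f^*L$ is a level equivalence. By naturality, it is enough to check the derived unit on fibrant objects.

**Lemma 7.** *Level equivalences are good. Good monomorphisms are closed under pushout and transfinite composition.*

*Proof.* *Level equivalences.* By $(*)$, the object $f_!Y$ is itself an extension of $Y$. Right properness gives (K).

*Pushouts.* Let $P\to Q$ be a good monomorphism, let $u\colon P\to X$ be any map, and put $X'=X\cup_PQ$. Given a fibrant $L$ over $X$, choose an extension $M$ of $u^*L$ along $P\to Q$, and form
$$L'=L\cup_{u^*L}M\longrightarrow X\cup_PQ=X'.$$
Both pushouts are along monomorphisms, so they are levelwise homotopy pushouts. The squares over $P\to X$ and $P\to Q$ are homotopy cartesian. By (F3), so are the squares over $X\to X'$ and $Q\to X'$.

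Thus $L'$ is almost fibrant by $(*)$. The map $L\to L'$ is a pushout of $u^*L\to M$, which remains a trivial cofibration over $X'$. So $L'$ is an extension of $L$, and (U) holds.

For (K), suppose a map of fibrant objects over $X'$ is a level equivalence over $X$. It is then one over $P$, and hence over $Q$. Every point of $X'$ comes from $X$ or $Q$, so Lemma 1 applies.

*Transfinite composites.* Let $(X^\beta)_{\beta\le\lambda}$ be a continuous chain whose successor maps are good monomorphisms. Given a fibrant $L^0$ over $X^0$, define $L^\beta$ by choosing extensions at successors and taking colimits at limits.

By induction, $L^\gamma$ is an extension of $L^\beta$ for all $\beta\le\gamma$. Only a limit ordinal $\gamma$ needs comment. For $\beta<\gamma$, the square for $(\beta,\gamma)$ is the filtered colimit of the squares for $(\beta,\delta)$ with $\beta\le\delta<\gamma$, so it is homotopy cartesian. Then $L^\gamma$ is almost fibrant by $(*)$, and $L^\beta\to L^\gamma$ is a transfinite composite of trivial cofibrations.

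This proves (U). Condition (K) follows by transfinite induction, using Lemma 1 at limits. ∎

### 4.3. Proof of (c)

Let $i\colon P\to Q$ be one of the maps (1). We show by induction on $l$ that
$$i_l\colon\ (P\times\Delta[l])\cup(Q\times\partial\Delta[l])\longrightarrow Q\times\Delta[l]$$
is good. The map $i\times\Delta[l]$ is level equivalent to $i$, so it is good. The inclusion of $P\times\Delta[l]$ into the source of $i_l$ is a finite composite of pushouts of maps $i_m$ with $m<l$, so it is good too. Two-out-of-three gives the claim.

Apply the small object argument to all the $i_l$, together with a set of generating Reedy trivial cofibrations. It gives a natural CSS equivalence $X\to\hat X$ with $\hat X$ a complete Segal space. This map is good by Lemma 7.

If $f\colon X\to X'$ is a CSS equivalence, then $\hat f$ is a CSS equivalence between complete Segal spaces. By (F1) it is a level equivalence, so it is good. Hence $f$ is good by two-out-of-three. ∎

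## 5. Comparison with Rasekh's definition

Let $\mathbb A=\Delta$. In place of (3), Rasekh localizes at $A\to B$ over *every* map $B\to X$, equivalently every map $B\to X_0$. His structure exists for all $S$ by (F1). We denote it by $\mathrm{Cov}'_S(X)$.

In his three examples, $B$ is levelwise discrete and connected. Every such map is then constant, so the two definitions are identical. The general case rests on the next lemma.

**Lemma 8.** *Let $K$ be a space, $P\to K$ an injective fibration in $\mathcal V$, and $s\colon A\to B$ a monomorphism with $\operatorname{diag}B$ weakly contractible. The following are equivalent:*

1. *The fibres of $P$ over the vertices of $K$ are $\{s\}$-local.*
2. *For every $u\colon B\to K$, the map $\mathrm{Map}_K(B,P)\to\mathrm{Map}_K(A,P)$ is a weak equivalence.*

*If $\operatorname{diag}A$ is also weakly contractible, they are equivalent to $P$ being $\{s\}$-local.*

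*Proof.* Choose a Kan replacement $K\to K'$ and put $Z_k=(K')^{\Delta[k]}$. Then $\mathrm{Map}(-,Z)=\mathrm{Map}(\operatorname{diag}(-),K')$, so $Z$ is injectively fibrant. The map $K\to Z$ is a level equivalence. Factor $P\to Z$ as a level equivalence $P\to P'$ followed by an injective fibration, and consider
$$\begin{array}{ccc}\mathrm{Map}(B,P')&\to&\mathrm{Map}(A,P')\\ \downarrow&&\downarrow\\ \mathrm{Map}(B,Z)&\to&\mathrm{Map}(A,Z).\end{array}$$
The vertical maps are Kan fibrations. By right properness, $P\to P'\times_ZK$ is a level equivalence of fibrant objects over $K$. So the map of vertical fibres at $u\colon B\to K$ is equivalent to the map in condition 2.

Since $\operatorname{diag}B$ is weakly contractible, every component of $\mathrm{Map}(B,Z)$ contains the constant map at a vertex of $K$. Hence conditions 1 and 2 each say that the square is homotopy cartesian.

If $\operatorname{diag}A$ is weakly contractible too, the bottom map is a weak equivalence. The square is then homotopy cartesian exactly when the top map is a weak equivalence. ∎

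**Proof of (d).** Apply Lemma 8 to $L_0\to X_0$, noting that $\mathrm{Map}_X(B,L)=\mathrm{Map}_{X_0}(B,L_0)$. Under (D), the two localizations have the same fibrant objects, so they coincide. Under (C), apply the last assertion of the lemma to each $L_n\to X_n$, whose fibres are $L[\sigma]\simeq L[\sigma(0)]$. ∎

This completes the proof of the theorem.

**Why $\mathrm{Cov}'_S$ needs a hypothesis.** Let $T=\Delta[1]/\partial\Delta[1]$ and $S=\{*\to T\}$, with spaces regarded as constant objects. Take as base $K=T$ or $K=\partial\Delta[2]$, and let $v\colon *\to K$ be a vertex, viewed as a map over $K$.

Its source and target are level equivalent to left fibrations. By Lemma 4, $\Phi_x(v)$ is therefore equivalent to the map of homotopy fibres $\mathbb Z\to *$. Both of these objects are $S$-local, so this is not an $S$-equivalence. But $v$ is a weak equivalence in $\mathrm{Cov}'_S(T)$ by definition. Thus recognition fails for $\mathrm{Cov}'_S$.

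Every map $T\to\partial\Delta[2]$ is constant, so $\mathrm{Cov}'_S(\partial\Delta[2])=\mathrm{Cov}_S(\partial\Delta[2])$. There $v$ is not a weak equivalence, by (b). It becomes one after pushing forward along the level equivalence $\partial\Delta[2]\to T$ that collapses two edges. Thus invariance fails for $\mathrm{Cov}'_S$ as well.

## 6. Further consequences

Other results of [R1], some of which serve there as tools, now follow from the theorem.

**Corollary 9** (cf. [R1, Propositions 4.19 and 4.6]). *Assume $\mathbb A=\Delta$ and (C). A map $g\colon L\to M$ of left fibrations is a weak equivalence if and only if $g_0$ is an $S$-equivalence. If $X$ is homotopically constant, any map $g$ over $X$ is a weak equivalence if and only if $|g|$ is an $S$-equivalence.*

*Proof.* Let $L\to\hat L$ be a fibrant replacement. By (b), the map $L_0\to\hat L_0$ is an $S$-equivalence over each vertex of $X_0$. By right properness, it is one over each $\Delta[l]\to X_0$. By the gluing lemma and induction on skeleta, it is one over all of $X_0$.

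So we may assume that $L$ and $M$ are fibrant. Then $L_0$ and $M_0$ are $S$-local by (d), and the first claim follows from Lemma 1.

For the second claim, Lemma 3 with $R=X$ again reduces us to fibrant objects. These are homotopically constant in $n$, so $|g|$ is level equivalent to $g_0$. ∎

**Corollary 10** (cf. [R1, Theorem 4.22]). *Suppose $s\times K$ is an $S$-equivalence for all $s\in S$ and $K\in\mathcal V$. Then for every right fibration $R\to X$ in $\mathcal E$, the endofunctor $-\times_XR$ of $\mathrm{Cov}_S(X)$ is left Quillen.*

*Proof.* The proof of Lemma 3 applies to $R\times_XR_x$: use Lemma 2 at each $a$ for the maps (2), and the hypothesis for the maps (3). By (b), the functor $-\times_XR$ therefore preserves weak equivalences. It also preserves colimits and monomorphisms. ∎

**Corollary 11** (cf. [R1, Theorem 4.7], [HM, Theorem C]). *For a small category $C$, the functors*
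$$\mathrm{Fun}(C,\mathcal V_S)^{\mathrm{proj}}\xrightarrow{\ \int\ }\mathrm{Cov}_S(NC)\xrightarrow{\ \mathbb T\ }\mathrm{Fun}(C,\mathcal V_S)^{\mathrm{proj}}$$
*given by $(\int D)_n=\coprod_{c_0\to\dots\to c_n}D(c_0)$ and $\mathbb TY(c)=|Y\times_{NC}N(C_{/c})|$ are left Quillen equivalences.*

*Proof.* Both functors preserve colimits. By Lemma 6, $N(C_{/c})$ is a slice at $c$, so $\mathbb T$ preserves and reflects weak equivalences by (b). Since $NC$ is levelwise discrete, the injective fibrant replacement of $\int D$ is a left fibration with fibres level equivalent to the $D(c)$. By Lemma 4, $D(c)\to(\mathbb T\int D)(c)$ is a level equivalence. Hence so is its natural retraction $\mathbb T\int D\to D$, given by composing arrows and acting on $D$.

It follows that $\int$ preserves and reflects weak equivalences. It preserves monomorphisms, so it is left Quillen. Its right adjoint is
$$HL(c)(a)=\mathrm{Map}_{NC}(N(C_{c/}),L(a)).$$
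For fibrant $L$, the mirror image of Lemma 6 shows that $HL(c)\to L[c]$ is a level equivalence. So the counit is a weak equivalence, and $\int$ is a Quillen equivalence by the dual of (F4).

It remains to show that $\mathbb T$ preserves cofibrations. The monomorphisms over $NC$ are generated by the pushout products of monomorphisms $j$ of $\mathcal V$ with $\partial F(n)\to F(n)$, placed over simplices $\sigma$. A surjection onto $[n]$ preserves the last vertex. Hence $\mathbb T$ sends such a map to a pushout of the projective cofibration
$$C(\sigma(n),-)\times\bigl(j\,\square\,(\partial\Delta[n]\to\Delta[n])\bigr).$$
So $\mathbb T$ is left Quillen, and it is a Quillen equivalence because $\mathbb T\int\simeq\mathrm{id}$. ∎

## References

- [ACK] K. Arakawa, D. Carranza, C. Kapulkin, *Cubical models of ∞-presheaves and the Bousfield–Kan formula*, arXiv:2511.12809.
- [B] P. Boavida de Brito, *Segal objects and the Grothendieck construction*, arXiv:1605.00706.
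- [C] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
- [GJ] P. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
- [HHR] F. Hebestreit, G. Heuts, J. Ruit, *A short proof of the straightening theorem*, arXiv:2111.00069.
- [HM] G. Heuts, I. Moerdijk, *Left fibrations and homotopy colimits*, arXiv:1308.0704.
- [Hi] P. Hirschhorn, *Model Categories and Their Localizations*, AMS, 2003.
- [Ho] M. Hovey, *Model Categories*, AMS, 1999.
- [L] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [M] M. Mather, *Pull-backs in homotopy theory*, Canad. J. Math. 28 (1976), 225–263.
- [N] J. Nuiten, *On straightening for Segal spaces*, arXiv:2108.11431.
- [R1] N. Rasekh, *Cartesian fibrations of complete Segal spaces*, arXiv:2102.05190. Numbering and comments refer to the version of February 2021.
- [R2] N. Rasekh, *Yoneda lemma for simplicial spaces*, arXiv:1711.03160.
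- [R3] N. Rasekh, *Yoneda lemma for 𝒟-simplicial spaces*, arXiv:2108.06168.
- [Re] C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001), 973–1007.
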